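\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\cc}{\mathsf c}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\Kin}{K_{\mathrm{in}}}
\newcommand{\Kout}{K_{\mathrm{out}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Uniform spanning trees and random matrix statistics\\ from the lattice scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

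\begin{document}
\maketitle

\begin{abstract}
We condition a uniform spanning tree in a large simply connected domain of $\Z^2$ on the event that $n$ vertices near the origin have disjoint branches. Berestycki, Lis, Liu and Peltola found the scaling limit when these vertices lie on a macroscopic hole, which is shrunk only after the mesh size has been sent to zero. We remove this regularisation. The hole may have any shape and shrink at any rate. Alternatively there need be no hole, and the vertices may be any fixed points of the lattice for which the event is possible.

In both cases the branches hit the boundary according to the Circular Orthogonal Ensemble and converge to $n$-sided radial $\SLE_2$. For every $n$, odd or even, the event has probability asymptotic to a constant times $R^{-(n^2-1)/4}$, where $R$ is the conformal radius. The characteristic function of the total winding is $R^{-\beta^2}$ times a convergent factor for $|\beta|<1/2$. This exponent depends neither on $n$ nor on its parity.
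\end{abstract}

\section{Introduction and main results}

Choose $n$ vertices close to an interior point of a planar domain, and require that their branches in a \textbf{uniform spanning tree} (UST) reach the boundary without meeting. Berestycki, Lis, Liu and Peltola~\cite{BLLP} recently described the branches under this conditioning. Their endpoints follow the Circular Orthogonal Ensemble, as conjectured in~\cite{AO}. Traced inwards, they converge to a Loewner evolution driven by Dyson Brownian motion, as predicted by Cardy~\cite{Car}. The same paper studies the total winding of the branches and, for odd $n$, finds the exponent of the conditioning event.

These limit theorems concern a regularised problem. A hole with analytic boundary is cut out of the domain, and the starting points are placed on it at macroscopic distances. The mesh size is sent to zero first, and the hole is shrunk afterwards. The authors expect the order of the limits to be irrelevant~\cite[Section~1.1]{BLLP}. We prove this, and we also solve the problem without the hole. Both results come from one asymptotic formula, which is sharp for every $n$.

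\subsection{Statement of the problem}

We keep the lattice $\Z^2\subset\C$ fixed and let the domain grow. A \textbf{domain} is a bounded simply connected open set $D\ni0$ whose boundary is a union of lattice edges, or a disc $B_r=\{|z|<r\}$. Let $\phi_D\colon D\to\D$ be the conformal isomorphism with $\phi_D(0)=0$ and $\phi_D'(0)>0$, and let $R=R_D=1/\phi_D'(0)$. Lattice paths are interpolated linearly and stopped on $\partial D$. An \textbf{exit edge} $v$ leads from a vertex of $D$ to $\partial D$, and $\zeta_v\in\partial\D$ is the limit of $\phi_D$ along it. We write $H_D(y,v)$ for the probability that simple random walk on $\Z^2$ started at $y$ leaves $D$ through $v$. We put $H_D(v)=H_D(0,v)$ and ignore the edges with $H_D(v)=0$.

A \textbf{hole} is a finite connected set $P\subset\Z^2$ which contains $0$ and has connected complement. Fix $n\ge1$. A \textbf{configuration} $\cc=(P,\bm x)$ consists of a set $P$, which is a hole or is empty, and of vertices $x_1,\dots,x_n$ from which there start $n$ disjoint infinite paths in $\Z^2\setminus P$. Its size is $s=2+\max\{|z|:z\in P\cup\bm x\}$. We call $\cc$ \textbf{facial} if every $x_j$ is a neighbour of $P$.

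Let $\PP_D=\PP_D^\cc$ be the law of the UST on $(D\cap\Z^2)\setminus P$, wired along $\partial D$, and let $\gamma_j$ be the branch from $x_j$ to $\partial D$. Let $E$ be the event that $\gamma_1,\dots,\gamma_n$ are disjoint inside $D$. For a set $\bm v=\{v_1,\dots,v_n\}$ of exit edges, listed counterclockwise, let $E_{\bm v}$ be the event that $E$ holds and that the branches leave through $\bm v$, in some order. We consider two regimes.
\begin{itemize}
\item[\textbf{(H)}] The configuration is facial and may vary with $D$ in any way, and $s/R\to0$.
\item[\textbf{(M)}] The configuration is arbitrary but fixed, and $R\to\infty$.
\end{itemize}
Regime (H) contains the iterated limit of~\cite{BLLP} and every simultaneous limit. It puts no condition on the shape of the hole or on the spacing of the points. Regime (M) with $P=\emptyset$ is the microscopic problem on the full lattice. There the $x_j$ need not lie on a common face.

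\subsection{Sharp asymptotics and total winding}

For a path $\gamma$, let $\ph(\gamma)$ be the increment of a continuous argument along $\gamma$, where steps into or out of $0$ count as zero. Let $\omega_D(z)=\mathrm{Im}\log(\phi_D(z)/z)$, with $\omega_D(0)=0$. The \textbf{total winding} is
\[
W=\sum_{j=1}^n\big(\ph(\gamma_j)+\omega_D(\text{endpoint of }\gamma_j)\big).
\]
The term $\omega_D$ discounts the winding of the boundary itself, and vanishes for discs. Set
\[
\xi=\frac{n^2-1}4,\qquad V(\bm\zeta)=\prod_{i<j}|\zeta_i-\zeta_j|,\qquad
\mathcal Z_n=\frac1{n!}\int_{(\partial\D)^n}V(\bm\zeta)\prod_j\frac{|\mathrm d\zeta_j|}{2\pi}.
\]

\begin{theorem}\label{thm:main}
For every configuration $\cc$ there are a number $a_\cc\in(0,\infty)$ and a continuous function $\Psi_\cc\colon(-\frac12,\frac12)\to\C$ with $\Psi_\cc(0)=1$ such that, in both regimes,
\begin{equation}\label{eq:main}
\E_D\big[\ee^{\ii\beta W};E_{\bm v}\big]=a_\cc\,R^{-\xi}\Big(\frac sR\Big)^{\beta^2}\big(\Psi_\cc(\beta)\,V(\bm\zeta_{\bm v})+o(1)\big)\prod_{j=1}^nH_D(v_j).
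\end{equation}
The error is uniform in $D$, in $\bm v$, and in $\beta$ in compact subsets of $(-\frac12,\frac12)$. In regime \textnormal{(H)} it is also uniform in $\cc$, and $\Psi_\cc$ is locally bounded uniformly in $\cc$.
\end{theorem}

The image of the measure $H_D$ under $v\mapsto\zeta_v$ tends to the uniform measure on the circle. Summing \eqref{eq:main} over $\bm v$ therefore gives the following.

\begin{corollary}\label{cor:main}
In both regimes,
\[
\PP_D[E]=(1+o(1))\,\mathcal Z_n\,a_\cc\,R^{-\frac{n^2-1}4},\qquad
\E_D\big[\ee^{\ii\beta W}\,\big|\,E\big]=\Big(\frac sR\Big)^{\beta^2}\big(\Psi_\cc(\beta)+o(1)\big)\quad(|\beta|<\tfrac12).
\]
In regime \textnormal{(M)}, conditionally on $E$, the variable $W/\sqrt{2\log R}$ converges in law to $\mathcal N(0,1)$.
\end{corollary}

For comparison, \cite[Theorem~1.3]{BLLP} gives the exponent $\xi$ for odd $n$ in the iterated limit. The winding formulas of \cite[Theorem~1.1]{BLLP} differ for odd and even $n$, and contain a Brownian loop factor which itself depends on the size of the hole. Corollary~\ref{cor:main} shows that the overall exponent is $\beta^2$ for both parities.

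In regime (M), the windings of the individual branches differ by tight amounts (see the end of Section~\ref{sec:past}). Each of them is thus asymptotically Gaussian with variance $(2/n^2)\log R$. This law was predicted in~\cite{DB,WW}, and was obtained for the limiting curves in~\cite[Proposition~1.4]{BLLP}.

\subsection{Convergence to random matrix statistics}

Let $\zeta_1,\dots,\zeta_n$ have density $V/(n!\mathcal Z_n)$ with respect to the uniform measure on $(\partial\D)^n$. This is the eigenvalue law of the \textbf{Circular Orthogonal Ensemble} (COE). Given these points and $\eps\in(0,1)$, sample $n$ curves one after the other. The $j$-th curve is a radial $\SLE_2(2,\dots,2)$ from $\zeta_j$ to $0$ in the complement of the earlier curves. Its force points are the earlier tips and the later starting points, and it is stopped on reaching $\{|z|\le\eps\}$.

These are the stopped curves of the \textbf{$n$-sided radial $\SLE_2$} of~\cite{HL}; see \cite[Definition~3.3 and Lemma~3.7]{BLLP} and~\cite{HPW}. In the common parametrisation, that process is driven by the Dyson Brownian motion
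\[
\mathrm d\Theta_i=\sqrt2\,\mathrm d\mathsf B_i+2\sum_{j\ne i}\cot\Big(\frac{\Theta_i-\Theta_j}2\Big)\mathrm dt .
\]
Convergence of curves always refers to the uniform metric modulo reparametrisation.

\begin{theorem}\label{thm:curves}
Fix $\eps\in(0,1)$. Label the branches in uniformly random order, reverse them, map them by $\phi_D$, and stop each one on reaching $\{|z|\le\eps\}$. In both regimes, conditionally on $E$, these curves converge in law to the stopped $n$-sided radial $\SLE_2$ started from the COE.
\end{theorem}

This is the conclusion of \cite[Theorem~1.2]{BLLP}, with no order of limits and with no need for a hole.

Our results have three limitations. We do not treat non-facial configurations whose size grows with $R$. We exclude the endpoints $\beta=\pm\frac12$, where two exponents compete. Finally, we do not compute $a_\cc$ or $\Psi_\cc$.

\subsection{Earlier work and method}

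At the lattice scale, Kenyon~\cite{Ken1,Ken2} obtained exponents and hitting distributions for two and three branches. Bene\v s, Lawler and Viklund~\cite{BLV}, refining~\cite{Law}, found sharp asymptotics for the probability that loop-erased walk uses a given edge, which is a two-branch event. Ding, Liu and Wu~\cite{DLW} obtained three-sided radial $\SLE_2$ from a UST tripod. We know of no earlier sharp asymptotics for general $n$.

Like \cite{BLLP}, we start from Fomin's identity~\cite{Fom} with complex weights, and we use the Fourier expansion of the resulting determinant from~\cite{AO}. The comparison of discrete and Brownian winding loops follows the approach of~\cite{Law,BLV}.

The difficulty at small scales is that the determinant is much smaller than its entries, so that approximating the entries is not enough. In Section~\ref{sec:facial} we factor it through an intermediate circle. Every error term is then either divisible by a Vandermonde determinant or polynomially small in the mesh size. A very weak separation of the branches on that circle therefore suffices, and it follows from the pigeonhole principle. The errors at successive scales turn out to be summable, thanks to a cancellation between the determinant and the loop term. In Section~\ref{sec:past} we write an arbitrary configuration as a mixture of facial ones, by letting the tree choose the hole. Section~\ref{sec:curves} identifies the curves.

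\section{Winding identities and random walk estimates}\label{sec:prelim}

In Sections~\ref{sec:prelim} and~\ref{sec:facial} the configuration is facial and $o(1)$ refers to regime (H). We fix $b\in(0,\frac12)$, assume $|\beta|\le b$, and put
\[
\alpha=\tfrac{n-1}2+\beta .
\]
Unless indicated otherwise, constants depend only on $n$ and $b$, and $R/s$ is larger than such a constant. We use without comment the Harnack inequality, difference estimates, the Beurling estimate and strong approximation for simple random walk; see~\cite{LL}.

\subsection{Complex weights and Fomin's formula}

Consider simple random walk on the graph $\Z^2\setminus P$, and let $p(\gamma)$ be the product of its transition probabilities along $\gamma$. The loop measure $\Lambda_D$ gives mass $p(\ell)/|\ell|$ to each rooted loop in $D$. By Wilson's algorithm and the matrix-tree theorem \cite[Chapter~9]{LL}, disjoint self-avoiding paths $\gamma_j$ from $x_j$ to $\partial D$ are the branches with probability
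\begin{equation}\label{eq:weight}
p(\gamma_1)\cdots p(\gamma_n)\exp\Lambda_D[\ell\text{ meets }\gamma_1\cup\dots\cup\gamma_n],
\end{equation}
and the number of spanning trees is
\begin{equation}\label{eq:trees}
\tau^P(D)=\ee^{-\Lambda_D[1]}\prod_y\deg(y).
\end{equation}
Define
\[
h_D(y,v)=\sum_{\gamma\colon y\to v}p(\gamma)\,\ee^{\ii\alpha(\ph(\gamma)+\omega_D(v))},\qquad
L(D)=\Lambda_D\big[1-\ee^{\ii\alpha\ph(\ell)}\big],
\]
and let $\bar h_D$ be the same kernel with $\alpha=0$. By reversibility, $L(D)=\Lambda_D[1-\cos\alpha\ph(\ell)]$, which increases with $D$. Locally, $\ee^{\ii\alpha\arg y}h_D(y,v)$ is discrete harmonic in $y$. We call functions with this property \textbf{twisted harmonic}.

Write $\zeta_{v_j}=\ee^{\ii\theta_j}$ with $\theta_1\le\dots\le\theta_n\le\theta_1+2\pi$, following the order of the edges. Put $\chi(\bm v)=\ii^{n(n-1)/2}\ee^{\ii\frac{n-1}2\sum\theta_j}$. Then
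\begin{equation}\label{eq:van}
\det\big(\zeta_{v_j}^k\big)_{0\le k<n,\,1\le j\le n}=\chi(\bm v)V(\bm\zeta_{\bm v}).
\end{equation}
The next identity combines \cite[Lemmas~2.4 and~2.5]{BLLP}, written in a form that covers both parities.

\begin{lemma}\label{lem:fomin}
There is a number $\sigma$ of modulus one, depending only on $\cc$, such that
\begin{equation}\label{eq:fomin}
\det h_D(x_i,v_j)=\sigma\,\chi(\bm v)\,\ee^{-L(D)}\,\E_D\big[\ee^{\ii\beta W};E_{\bm v}\big].
\end{equation}
\end{lemma}

\begin{proof}
By Fomin's identity, the determinant is the sum over disjoint self-avoiding paths from $\bm x$ to $\bm v$ of
\[
\sgn\cdot\,\ee^{\ii\alpha W}\,p(\gamma_1)\cdots p(\gamma_n)\exp\Lambda_D\big[\ee^{\ii\alpha\ph(\ell)};\ \ell\text{ meets some }\gamma_j\big],
\]
where $\sgn$ is the sign of the induced permutation. A loop with $\ph(\ell)\neq0$ winds around $P$ and hence meets $\gamma_1$. By \eqref{eq:weight}, the sum equals $\ee^{-L(D)}\E_D[\sgn\cdot\,\ee^{\ii\alpha W};E_{\bm v}]$.

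Attach each $x_i$ to $P$ by an edge, and label the $x_i$ counterclockwise. Lift the $x_i$ and the $v_j$ to sequences indexed by $\Z$ on the universal cover of $D\setminus P$. Let $\psi_i$ be the argument of the $i$-th lift. By planarity the branches connect $i$ to $i+k$, for some $k\in\Z$ independent of $i$. Thus $\sgn=(-1)^{(n-1)k}$ and $W=\sum_{j=1}^n(\theta_j-\psi_j)+2\pi k$. Hence $\sgn\cdot\,\ee^{\ii\frac{n-1}2W}$ does not depend on $k$, and it has the form $\sigma\chi(\bm v)$.
\end{proof}

\subsection{Poisson kernels}

\begin{lemma}\label{lem:cond}
Suppose that $R\to\infty$, $\phi_D(y)\to w\in\D$ and $\zeta_v\to\zeta$. Then
\[
\frac{H_D(y,v)}{H_D(v)}\longrightarrow\frac{1-|w|^2}{|w-\zeta|^2}.
\]
Moreover, the image under $\phi_D$ of simple random walk on $\Z^2$ from $y$, conditioned to leave through $v$, converges in law to Brownian motion from $w$ conditioned to leave $\D$ at $\zeta$.
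\end{lemma}

\begin{proof}
The first claim is \cite[Proposition~2.2]{LSW}. Together with the invariance principle, it gives the second claim up to the exit from any compact subset of $\D$. Put $f=H_D(\cdot,v)/H_D(v)$. Under the conditioned law, $1/f$ is a supermartingale, and $f$ becomes large along the path. It therefore remains to show that $f\le C_\eps$ on $\{|\phi_D-\zeta|\ge\eps\}$, for small $\eps$.

Let $z$ be in this set. By the maximum principle, there is a path from $z$ to $v$ on which $f\ge f(z)$. Take a vertex $y_0$ with $\phi_D(y_0)\to(1-\eps/2)\zeta$. With probability at least $c_\eps$, the image of a walk from $y_0$ follows the circle $|w-\zeta|=\eps/2$ to the left, within distance $\eps/10$, until it exits. The same holds to the right. (Near the boundary this uses the Beurling estimate, as in \cite[Section~5]{LSW}.) A left and a right trajectory together separate $z$ from $v$. So one of the two events forces the walk to hit our path, and $c_\eps f(z)\le f(y_0)\le C_\eps$.
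\end{proof}

The twisted Poisson kernel of Brownian motion in $\D$, with respect to the uniform measure, is
\[
\mathcal K(w,\zeta)=\sum_{k\in\Z}f_k(w)\,\zeta^k,\qquad f_k(w)=|w|^{|k-\alpha|}(w/|w|)^{-k}.
\]
Indeed, $f_k$ is the bounded twisted harmonic function in $\D\setminus\{0\}$ with boundary values $\zeta^{-k}$.

\begin{lemma}\label{lem:kernel}
\textnormal{(a)} For $|y|\le R/8$ we have $|h_D(y,v)|\le\bar h_D(y,v)\le CH_D(v)$.

\textnormal{(b)} For fixed $\lambda>0$, uniformly in $v$, in $\beta$, and in $\lambda R\le|y|\le R/8$,
\[
h_D(y,v)/H_D(v)=\ee^{\ii\alpha\omega_D(y)}\,\mathcal K(\phi_D(y),\zeta_v)+o(1).
\]
\end{lemma}

\begin{proof}
The walks with and without the hole agree until they hit $B_s$. From $|y|\ge\lambda R$, this happens before leaving $D$ with probability at most $C_\lambda/\log(R/s)$. The maximum $m$ of $\bar h_D(\cdot,v)$ over $\{|y|\le R/8\}$ is attained next to the circle $|y|=R/8$. Since $B_{R/4}\subset D$, Harnack's inequality gives $m\le CH_D(v)+m/2$. This proves (a). It also shows that the paths which hit $B_s$ contribute $o(1)$ in (b), with or without the hole. Part (b) now follows from Lemma~\ref{lem:cond}, because Brownian motion avoids the origin.
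\end{proof}

\subsection{Loops}

Let $U,U'$ be disjoint sets of vertices. Let $\Kin$ be the weighted hitting kernel from $U'$ to $U$, and $\Kout$ the one from $U$ to $U'$, for the walk killed on $\partial D$. Cutting a loop into its successive crossings gives, with or without complex weights,
\begin{equation}\label{eq:trace}
\Lambda_D\big[\ee^{\ii\alpha\ph(\ell)};\ \ell\text{ meets }U\text{ and }U'\big]=\sum_{m\ge1}\frac1m\tr(\Kin\Kout)^m .
\end{equation}
We need two facts about the Brownian loop measure $\mu$. First, for simply connected $0\in D'\subset D$ and $m\in\Z\setminus\{0\}$,
\begin{equation}\label{eq:bm}
\mu\big[\ell\subset D,\ \ell\not\subset D',\ \ph(\ell)=2\pi m\big]=\frac{\log(R_D/R_{D'})}{2\pi^2m^2};
\end{equation}
see \cite{Wer,GT} and the proof of \cite[Proposition~3.2]{BLLP}. Second, we use the coupling of \cite[Theorem~1.1]{LT}, with $\theta=1$. For fixed $M$, the random walk and Brownian loop soups can be coupled so that, outside an event of probability $O(1/r)$, their loops rooted in $B_{Mr}$ with duration at least $r$ are in bijection, up to rounding of roots and durations. Paired loops are within distance $O(\log r)$ of each other. Loops rooted in $B_{Mr}$ of shorter duration and of diameter at least $cr$ have stretched exponentially small mass.

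Let $\{\alpha\}$ be the fractional part of $\alpha$, and set
\[
\vartheta=\sum_{m\ne0}\frac{1-\cos2\pi m\alpha}{2\pi^2m^2}=\{\alpha\}(1-\{\alpha\}),\qquad \Sigma=\sum_{k=0}^{n-1}|k-\alpha|.
\]
For odd $n$ we have $\vartheta=|\beta|-\beta^2$ and $\Sigma=\xi+|\beta|$. For even $n$ we have $\vartheta=\frac14-\beta^2$ and $\Sigma=n^2/4$. In both cases,
\begin{equation}\label{eq:exponent}
\Sigma-\vartheta=\xi+\beta^2 .
\end{equation}

\begin{lemma}\label{lem:loops}
Fix $\lambda>0$, and suppose that $B_r\subset D$ and $r\ge\lambda R$.

\textnormal{(a)} If $\eps$ is small and $s\le\eps r$, the loops in $D$ meeting both $B_{\eps r}$ and $B_r^c$ have mass at most $C_\lambda/\log(1/\eps)$. This also holds without a hole.

\textnormal{(b)} $L(D)-L(B_r)=\vartheta\log(R/r)+o(1)$.
\end{lemma}

\begin{proof}
(a) Use \eqref{eq:trace} without weights. The row sums of $\Kin$ are at most $q=C_\lambda/\log(1/\eps)$. By Lemma~\ref{lem:kernel}(a), $\Kout$ is dominated by $CH_{B_r}$. Hence the $m$-th trace is at most $Cq^m$.

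(b) Only loops with $\ph(\ell)\ne0$ that leave $B_r$ contribute. By (a), those meeting $B_{\eps r}$ have small mass. So do those leaving $B_{R/\eps}$. Indeed, they must meet $\overline B_R$, because $\C\setminus D$ connects this disc to infinity, and we can repeat the proof of (a) with $q=O(\eps^{1/2})$ by the Beurling estimate.

The remaining loops do not see the hole, and we couple them with Brownian loops. Along a subsequence, the complement of $D/R$ converges in the Hausdorff metric of the sphere to a continuum $F$. By Carath\'eodory's theorem, the component of $0$ in $F^c$ has conformal radius one. Almost every Brownian loop either stays at positive distance from $F$, or makes small circuits around a point of $F$ which persist under small perturbations. Thus paired loops are eventually both contained in $D$ or both not, and likewise for $B_r$. The masses of the loops with each given winding therefore converge, as does their total. Now apply \eqref{eq:bm} and let $\eps\to0$.
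\end{proof}

\section{Facial configurations: proof of Theorem~\ref{thm:main} in regime (H)}\label{sec:facial}

For a set $\bm e$ of $n$ exit edges of $B_r$, define
\[
Z_\beta(\bm e)=\E_{B_r}\big[\ee^{\ii\beta W};E_{\bm e}\big],\qquad
m_\beta(r)=\sum_{\bm e}V(\bm\zeta_{\bm e})Z_\beta(\bm e),\qquad z_\beta(r)=\sum_{\bm e}|Z_\beta(\bm e)|.
\]
Note that $z_\beta(r)\le z_0(r)=\PP_{B_r}[E]$. A walk started from an exit edge $e$ begins at $r\zeta_e$ and first runs to the end of $e$. With this convention, the Markov property and the Cauchy--Binet formula give, for $B_{r+2}\subset D$,
\begin{equation}\label{eq:CB}
\det h_D(x_i,v_j)=\sum_{\bm e}\det h_{B_r}(x_i,e_j)\,\det h_D(e_i,v_j).
\end{equation}

\subsection{A transfer formula}

\begin{proposition}\label{prop:transfer}
Let $r=\lambda R$, with $\lambda$ in a fixed compact subset of $(0,\frac1{32}]$. Then
\[
\bigg|\lambda^{-\xi-\beta^2}\,\frac{\E_D[\ee^{\ii\beta W};E_{\bm v}]}{\prod_jH_D(v_j)}-m_\beta(r)V(\bm\zeta_{\bm v})\bigg|
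\le\big(C\lambda^{1-2b}+o(1)\big)\sum_{\bm e}\big(V(\bm\zeta_{\bm e})+r^{-1/2}\big)|Z_\beta(\bm e)|,
\]
where $C$ does not depend on the compact set.
\end{proposition}

\begin{proof}
Taking divided differences shows that smooth functions on the unit circle satisfy
\begin{equation}\label{eq:divide}
|\det g_j(\zeta_i)|\le C\,V(\bm\zeta)\prod_j\|g_j\|_{C^n};
\end{equation}
compare \cite[Lemma~2.13]{BLLP}.

\emph{The continuum determinant.} Put $F_\zeta(y)=\ee^{\ii\alpha\omega_D(y)}\mathcal K(\phi_D(y),\zeta)$, and write $\phi_D(y)=g(y)\,y/R$, so that $g(0)=1$. The coefficient of $\zeta^k$ in $F_\zeta$ is $f_k(y/R)\,g(y)^{\alpha-k}$ if $k\le\alpha$. It is $f_k(y/R)\,\overline{g(y)}^{\,k-\alpha}$ if $k\ge\alpha$. Expanding in powers of $y$ or $\bar y$, we get
\[
F_\zeta(y)=\sum_kc_k(\zeta)f_k(y/R).
\]
Here $c_k(\zeta)-\zeta^k$ is a linear combination of the $\zeta^{k'}$ with $k'\neq k$ lying between $k$ and $\alpha$. In particular, $\det(c_k(\zeta_{v_j}))_{0\le k<n}$ equals \eqref{eq:van}. Since $F_\zeta$ is bounded on $B_{R/8}$, we also have $|c_k|\le C8^{|k-\alpha|}$.

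Expand $\det F_{\zeta_{v_j}}(r\zeta_{e_i})$ by Cauchy--Binet over sets $I$ of $n$ integers. The term indexed by $I$ carries the factor $\lambda^{\sum_{k\in I}|k-\alpha|}$. This exponent equals $\Sigma$ for $I=\{0,\dots,n-1\}$, and is at least $\Sigma+1-2b$ otherwise. Bounding the other terms by \eqref{eq:divide}, we obtain
\begin{equation}\label{eq:contdet}
\det F_{\zeta_{v_j}}(r\zeta_{e_i})=\lambda^\Sigma\,V(\bm\zeta_{\bm e})\Big(\overline{\chi(\bm e)}\,\chi(\bm v)V(\bm\zeta_{\bm v})+O(\lambda^{1-2b})\Big).
\end{equation}

\emph{The discrete determinant.} The function $h_D(\cdot,v)/H_D(v)$ is bounded and twisted harmonic on $B_{2r}\setminus B_{r/2}$. Its differences of order $k$ near $\partial B_r$ are therefore $O(r^{-k})$. Interpolating by splines gives a function $\tilde F_v$ on the unit circle, bounded in $C^{n+1}$, with
\[
h_D(e,v)/H_D(v)=\tilde F_v(\zeta_e)+O(1/r).
\]
By Lemma~\ref{lem:kernel}(b), $\tilde F_v-F_{\zeta_v}(r\,\cdot)$ tends to zero uniformly, hence also in $C^n$. Multilinearity and \eqref{eq:divide} give
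\[
\frac{\det h_D(e_i,v_j)}{\prod_jH_D(v_j)}=\det F_{\zeta_{v_j}}(r\zeta_{e_i})+o(1)V(\bm\zeta_{\bm e})+O(1/r).
\]
Insert this and \eqref{eq:contdet} into \eqref{eq:CB}, and apply \eqref{eq:fomin} in $D$ and in $B_r$. The phases cancel. By Lemma~\ref{lem:loops}(b) and \eqref{eq:exponent}, $\ee^{L(D)-L(B_r)}\lambda^\Sigma=(1+o(1))\lambda^{\xi+\beta^2}$. Since $1/r=o(r^{-1/2})$, the claim follows.
\end{proof}

\subsection{Separation of the branches}

For $\beta=0$, Proposition~\ref{prop:transfer} is informative as soon as $r^{-1/2}z_0(r)$ is at most of order $m_0(r)$.

\begin{lemma}\label{lem:weak}
If $r_0$ is an integer and $r_0/s$ is large enough, there is $r\in[2r_0,4r_0]$ such that $m_0(r)\ge\frac12r^{-1/2}z_0(r)$.
\end{lemma}

\begin{proof}
We may assume that $n\ge2$. Take $\beta=0$ and put
\[
N(D)=\sum_{\bm v}|\det h_D(x_i,v_j)|=\ee^{-L(D)}\PP_D[E].
\]
The rows of $|h_D|$ sum to at most one. So the Cauchy--Binet formula shows that $N$ decreases as $D$ grows.

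\emph{A polynomial lower bound.} Let $Q_k=(-k,k)^2$. Disjoint branches in $Q_{r_0}$ end at distinct vertices of its boundary. We can choose disjoint sets $U_1,\dots,U_n\subset Q_{5r_0}\setminus Q_{r_0}$, one containing each endpoint, as follows. First spread the endpoints apart, using a bounded number of outward and sideways steps. Then continue in disjoint cones whose opening angle depends only on $n$. A walk from the $j$-th endpoint stays in $U_j$ until it reaches $\partial Q_{5r_0}$ with probability at least $r_0^{-C}$.

Extend each branch by the loop-erasure of such a walk. In \eqref{eq:weight} for $Q_{5r_0}$, keep only the loops contained in $Q_{r_0}$ or in one of the $U_j$. Summing over the extensions gives $\PP_{Q_{5r_0}}[E]\ge r_0^{-nC}\,\PP_{Q_{r_0}}[E]$. Moreover, $L(Q_{5r_0})-L(Q_{r_0})$ is bounded, by monotonicity and Lemma~\ref{lem:loops}(b). Hence, for some constant $C_0$,
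\[
N(B_{4r_0})\ge N(Q_{5r_0})\ge r_0^{-C_0}N(Q_{r_0})\ge r_0^{-C_0}N(B_{2r_0}).
\]

\emph{Pigeonhole.} Cut $[2r_0,4r_0]$ into $J$ equal intervals. One of them, say $[r',r]$, satisfies $N(B_{r'})\le r_0^{C_0/J}N(B_r)$. By Lemma~\ref{lem:kernel}(a), Harnack's inequality and the bound $H_{B_r}(e)\le C/r$, we have $|h_{B_r}(y,e)|\le C_J/r$ for $|y|\le r'+1$. Thus \eqref{eq:CB} gives, for every $\bm e$,
\[
|\det h_{B_r}(x_i,e_j)|\le C_J\,r^{-n}\,r_0^{C_0/J}N(B_r).
\]
If $V(\bm\zeta_{\bm e})\le r^{-1/2}$, then two of the points $\zeta_{e_j}$ are within $r^{-1/(n(n-1))}$ of each other. There are $O(r^{n-1/(n(n-1))})$ such sets $\bm e$. Take $J>2n^2C_0$. For large $r_0$, these sets then carry at most half of $N(B_r)$. By \eqref{eq:fomin}, they carry at most half of $z_0(r)$.
\end{proof}

\begin{corollary}\label{cor:sep}
If $R/s$ is large enough, then $z_0(R)\le Cm_0(R)$.
\end{corollary}

\begin{proof}
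Fix a small $\lambda_0$. By Lemma~\ref{lem:weak}, choose $r=\lambda R$ with $\lambda\in[\lambda_0/3,\lambda_0]$ and $r^{-1/2}z_0(r)\le2m_0(r)$. Proposition~\ref{prop:transfer} gives
\[
\PP_{B_R}[E_{\bm v}]=\lambda^\xi m_0(r)\big(V(\bm\zeta_{\bm v})+O(\lambda_0^{1-2b})+o(1)\big)\prod_jH_{B_R}(v_j).
\]
Summing over $\bm v$ with weights $1$ and $V$ shows that $z_0(R)$ and $m_0(R)$ are both comparable to $\lambda^\xi m_0(r)$.
\end{proof}

\subsection{Summable errors in discs}

To pass through unboundedly many scales we need a rate of convergence. The obstacle is that a macroscopic path returns to the hole with probability of order $1/\log(r/s)$, which is not summable over scales. The next proof shows that this effect cancels between the determinant and the loop term.

\begin{proposition}\label{prop:rate}
Fix $M\ge2$. There are $c,C>0$, depending also on $M$, such that for large $r/s$,
\[
\big|M^{\xi+\beta^2}m_\beta(Mr)-m_\beta(r)\big|\le C(s/r)^c\,z_\beta(r).
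\]
\end{proposition}

\begin{proof}
For $0\le k<n$, let $u_k(y)=\sum_vh_{B_{Mr}}(y,v)\,\zeta_v^{-k}$. Multiply \eqref{eq:CB}, for $D=B_{Mr}$, by the conjugate of \eqref{eq:van}, and sum over $\bm v$. By \eqref{eq:fomin},
\[
m_\beta(Mr)=\ee^{L(B_{Mr})-L(B_r)}\sum_{\bm e}\chi(\bm e)Z_\beta(\bm e)\det u_k(e_i).
\]
It therefore suffices to prove that, uniformly in $\bm e$,
\begin{equation}\label{eq:goal}
\ee^{L(B_{Mr})-L(B_r)}\det u_k(e_i)=M^{-\xi-\beta^2}\det\big(\zeta_{e_i}^{-k}\big)+O\big((s/r)^c\big).
\end{equation}
Subtracting the same integer from $\alpha$ and from all the $k$ multiplies both determinants by the same phase, and does not change $L$. So we may assume that $|\alpha|\le\frac12$ and that $k$ ranges over an interval containing $0$. Then $|k-\alpha|\ge\frac12$ for all $k\ne0$.

Let $t>0$ be small, with $t^2r\ge2s$. Consider the twisted Dirichlet problem in an annulus with radii between $t^2r$ and $Mr$, with data that are bounded and Lipschitz in the angle. By strong approximation and the gambler's ruin estimate, its discrete and Brownian solutions differ by $O(t^{-C_1}r^{-c_1})$, for some constants $C_1\geq1$ and $c_1\in(0,\frac12)$. Put
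\[
\delta=t^{1/2}+t^{-C_1}r^{-c_1}.
\]
We use the kernels in \eqref{eq:trace} for $D=B_{Mr}$, $U=B_{tr}$ and $U'=B_r^c$. We index the arrivals in $U'$ by the exit edges of $B_r$, and write $H=H_{B_r}$.

\emph{Step 1: the kernel $\Kin\Kout$ has almost rank one.} By the approximation above and rotation invariance,
\[
\sum_y\Kin(e,y)=q_\alpha+O(\delta),
\]
where the Brownian value $q_\alpha$ depends only on $t,M,\alpha$. Both $|q_\alpha|$ and the row sums of $|\Kin|$ are $O(1/\log(1/t))$.

Next, $y\mapsto\Kout(y,e)/H(e)=h_{B_r}(y,e)/H(e)$ is bounded and twisted harmonic on $B_{r/8}\setminus B_{t^2r}$. By the difference estimate, it is Lipschitz in the angle at radii $2t^2r$ and $r/16$. Between these radii it is thus within $O(\delta)$ of a bounded continuum twisted harmonic function. At radius $tr$, the Fourier modes $k\ne0$ of such a function add up to $O(t^{1/2})$. Hence $\Kout(y,e)=\nu(e)+O(\delta)H(e)$ for all entrance points $y$ of $U$, where $\nu$ is one fixed row of $\Kout$. Put $\bar\nu=\sum_e\nu(e)$. Then $|\bar\nu|\le1$, and $\bar\nu=1$ when the weights are absent. We have shown that
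\begin{equation}\label{eq:rankone}
(\Kin\Kout)(e,e')=q_\alpha\,\nu(e')+O(\delta)H(e').
\end{equation}
For small $t$, both kernels in \eqref{eq:rankone} are bounded by $\frac12H(e')$. The number $\bar\nu$ depends on the hole, and we shall not need its value.

\emph{Step 2: the determinant.} The paths that avoid $U$ contribute $d_k\zeta_e^{-k}+O(\delta)$ to $u_k(e)$, where $d_k$ depends only on $t,M,\alpha$. The other paths contribute $(\Kin\Kout u_k)(e)$. By \eqref{eq:rankone},
\[
u_k(e)=d_k\zeta_e^{-k}+q_\alpha\,\nu(u_k)+O(\delta).
\]
For $k=0$, integrating against $\nu$ gives $u_0(e)=d_0/(1-q_\alpha\bar\nu)+O(\delta)$. This column is constant up to the error, so the constants $q_\alpha\nu(u_k)$ in the other columns drop out of the determinant. Thus
\begin{equation}\label{eq:step2}
\det u_k(e_i)=\frac{\prod_kd_k}{1-q_\alpha\bar\nu}\,\det\big(\zeta_{e_i}^{-k}\big)+O(\delta).
\end{equation}

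\emph{Step 3: the loops.} By \eqref{eq:rankone}, $\tr(\Kin\Kout)^m=(q_\alpha\bar\nu)^m+O(m2^{-m}\delta)$. Apply \eqref{eq:trace} with and without weights. The loops meeting $U$ then contribute
\[
\log(1-q_\alpha\bar\nu)-\log(1-q_0)+O(\delta)
\]
to $L(B_{Mr})-L(B_r)$.

We claim that the loops avoiding $U$ contribute $L^\circ+O(\delta)$. Here $L^\circ\in[0,\vartheta\log M]$ is the corresponding Brownian quantity, which depends only on $t,M,\alpha$. Couple the two soups. A pair of loops can contribute differently only if the Brownian loop has nonzero winding and, up to $O(\log r)$, its maximal modulus is $r$ or $Mr$, or its minimal modulus is $tr$. By \eqref{eq:bm} and invariance under $z\mapsto1/z$, such loops have mass $O(\log r/(tr))$. By Campbell's formula, the exponential of minus each contribution is the expectation of $\exp(\ii\alpha\sum\ph(\ell))$, the sum running over the relevant loops of the soup. The claim follows.

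\emph{Step 4: cancellation.} In the product of \eqref{eq:step2} with $\ee^{L(B_{Mr})-L(B_r)}$, the factor $1-q_\alpha\bar\nu$ cancels. So the left side of \eqref{eq:goal} equals
\[
\Gamma_t\det\big(\zeta_{e_i}^{-k}\big)+O(\delta),\qquad\Gamma_t=\frac{\ee^{L^\circ}\prod_kd_k}{1-q_0},
\]
and $\Gamma_t$ depends neither on the hole nor on $r$. To identify it, keep $t$ and the hole fixed, and let $r\to\infty$. Then $u_k(e)-M^{-|k-\alpha|}\zeta_e^{-k}\to0$ by the invariance principle, and $L(B_{Mr})-L(B_r)\to\vartheta\log M$. By \eqref{eq:exponent}, $\Gamma_t=M^{-\xi-\beta^2}+O(t^{1/2})$.

Finally, take $t=(s/r)^{c'}$ with $c'>0$ small. Then $\delta=O((s/r)^c)$, which proves \eqref{eq:goal}.
\end{proof}

\subsection{Conclusion}

Apply Proposition~\ref{prop:transfer} with $D=B_{Mr}$ and sum over $\bm v$. If $M$ is a large constant and $r\ge Ts$, with $T$ large, we get
\[
M^{\xi+\beta^2}z_\beta(Mr)\le C_2|m_\beta(r)|+\tfrac12z_\beta(r).
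\]
Put $r_j=M^jTs$, and define
\[
\hat m_j(\beta)=(r_j/s)^{\xi+\beta^2}m_\beta(r_j),\qquad \hat z_j(\beta)=(r_j/s)^{\xi+\beta^2}z_\beta(r_j).
\]
Together with Proposition~\ref{prop:rate}, this gives
\[
\hat z_{j+1}\le C_2|\hat m_j|+\tfrac12\hat z_j,\qquad|\hat m_{j+1}-\hat m_j|\le C(TM^j)^{-c}\,\hat z_j .
\]
So $\max(|\hat m_j|,\hat z_j/(2C_2))$ grows by a factor of at most $1+O((TM^j)^{-c})$ at step $j$. It is therefore bounded by a constant times $z_0(Ts)$. It follows that $\hat m_j(\beta)$ converges geometrically fast, and uniformly in $\beta$, to a continuous function $\hat m_\infty(\beta)$.

At $\beta=0$, Corollary~\ref{cor:sep} gives $\hat m_{j+1}/\hat m_j=1+O((TM^j)^{-c})$. If $T$ is large, $\hat m_\infty(0)$ is thus comparable to $z_0(Ts)$, which is positive by the definition of a configuration. Set
\[
a_\cc=s^\xi\,\hat m_\infty(0),\qquad\Psi_\cc(\beta)=\hat m_\infty(\beta)/\hat m_\infty(0).
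\]
Then, uniformly in $\cc$,
\[
|\Psi_\cc|\le C,\qquad \hat z_j\le C\hat m_\infty(0),\qquad \hat m_j=\hat m_\infty(0)\big(\Psi_\cc+O(M^{-cj})\big).
\]
Given $D$ and a small $\lambda_0$, choose $j$ with $r_j/R\in(\lambda_0/M,\lambda_0]$. Proposition~\ref{prop:transfer} yields \eqref{eq:main} with the error $O(\lambda_0^{1-2b})+o(1)$. Since $\lambda_0$ is arbitrary, Theorem~\ref{thm:main} holds in regime (H). The formula \eqref{eq:main} determines $a_\cc$ and $\Psi_\cc$, so they do not depend on $b$, $M$ or $T$. \qed

\medskip
We record a consequence. There is a constant $T_1$ such that, for all facial configurations and all domains with $R\ge T_1s$,
\begin{equation}\label{eq:upper}
\big|\E_D[\ee^{\ii\beta W};E_{\bm v}]\big|\le C\,(s/R)^{\beta^2}\,\PP_D[E]\prod_jH_D(v_j).
\end{equation}

\section{Arbitrary starting points: proof of Theorem~\ref{thm:main} in regime (M)}\label{sec:past}

Fix any configuration $\cc$. Constants may now depend on $\cc$. Let $Q$ be the set of lattice points in $[-\lceil s\rceil,\lceil s\rceil]^2$. The \textbf{past} $\mathcal P$ consists of $Q$ and of all vertices whose branch visits $Q$. Let $\mathcal A$ record the set $\mathcal P$ and the outgoing tree edge at each vertex of $\mathcal P\setminus P$. Put $\rho(\mathcal A)=\max_{z\in\mathcal P}|z|$.

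Suppose that $\rho(\mathcal A)\le R/8$. Then $\mathcal P$ is a hole: it is connected, and every vertex of $D\setminus\mathcal P$ has a branch that avoids it. Moreover, adding the edges recorded in $\mathcal A$ to any wired spanning tree of $D\setminus\mathcal P$ produces a tree with the same value of $\mathcal A$. Therefore
\begin{equation}\label{eq:markov}
\text{given $\mathcal A$, the rest of the tree is the UST in $D$ with hole $\mathcal P$.}
\end{equation}
The branch $\gamma_j$ stays in $\mathcal P$ up to its last visit to $Q$, and then steps to a vertex $y_j\notin\mathcal P$. These initial parts, and their total winding $W_{\mathcal A}$, are determined by $\mathcal A$. Call a value $A$ of $\mathcal A$ \textbf{good} if the initial parts are disjoint and $\cc_A=(\mathcal P,\bm y)$ is a configuration. In that case $\cc_A$ is facial. On $E$, the value of $\mathcal A$ is good provided that $R/\rho(\mathcal A)$ is large.

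\begin{lemma}\label{lem:tail}
For large $R$ and $1\le t\le R/8$,
\[
\PP_D\big[E_{\bm v},\ \rho(\mathcal A)>t\big]\le C\,t^{-1/3}R^{-\xi}\prod_jH_D(v_j).
\]
\end{lemma}

\begin{proof}
Let $\bm y$ be an $n$-tuple of distinct vertices outside $Q$ and adjacent to it. Let $F_{\bm y}$ be the event that their branches are disjoint, avoid $Q$, and leave through $\bm v$. Then $E_{\bm v}$ is contained in the union of the finitely many events $F_{\bm y}$. Condition on $F_{\bm y}$ and on these branches, and complete the tree by Wilson's algorithm.

First, $\mathcal P=Q$ with conditional probability at least $c$. Indeed, go around the lattice cycle which immediately surrounds $Q$, starting from $y_1$. Ask each vertex not yet in the tree to step onto its predecessor. Then no branch from this cycle enters $Q$. By \eqref{eq:markov} and the theorem in regime (H),
\[
c\,\PP_D[F_{\bm y}]\le\PP_D^{(Q,\bm y)}[E_{\bm v}]\le CR^{-\xi}\prod_jH_D(v_j).
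\]

Second, $\rho(\mathcal A)>t$ with conditional probability $O(t^{-1/3})$. We may assume that $t$ is large, and we use a net argument in the spirit of~\cite{Sch}. Start walks from the $O(t^{1/6})$ points of a grid of mesh about $t^{11/12}$ in $B_t\setminus B_{t/4}$. By the Beurling estimate, each of them reaches $Q$ before the branch of $y_1$ or $\partial D$ with probability $O(t^{-1/2})$. So with probability $1-O(t^{-1/3})$, the tree built so far avoids $Q$.

Every point of the annulus is now within $O(t^{11/12})$ of a tree path leading to $\partial D$. Start walks from the $O(t)$ vertices within distance one of $\partial B_{t/2}$. Each of them leaves the annulus before hitting the tree with probability at most $\exp(-ct^{1/12})$. If none does, then no branch from outside $B_t$ visits $Q$. Multiplying the two estimates and summing over $\bm y$ proves the lemma.
\end{proof}

Fix a small constant $\eps>0$, so that \eqref{eq:upper} applies to $\cc_A$ whenever $\rho(A)\le\eps R$. By \eqref{eq:markov} and Lemma~\ref{lem:tail},
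\begin{equation}\label{eq:mixture}
\E_D[\ee^{\ii\beta W};E_{\bm v}]=\sum_{\substack{A\text{ good}\\ \rho(A)\le\eps R}}\PP_D[\mathcal A=A]\,\ee^{\ii\beta W_A}\,\E_D^{\cc_A}[\ee^{\ii\beta W};E_{\bm v}]+O(R^{-\xi-1/3})\prod_jH_D(v_j).
\end{equation}
By \eqref{eq:upper} and Lemma~\ref{lem:tail}, the terms with $t<\rho(A)\le2t$ have total modulus at most
\[
C(t/R)^{\beta^2}\,\PP_D[E,\ \rho(\mathcal A)>t]\prod_jH_D(v_j)\le C\,t^{\beta^2-1/3}R^{-\xi-\beta^2}\prod_jH_D(v_j).
\]
Since $\beta^2<\frac14<\frac13$, this is summable over dyadic $t$, and the remainder in \eqref{eq:mixture} is negligible. We may thus pass to the limit term by term.

The event $\{\mathcal A=A\}$ only prescribes which of the edges touching $\mathcal P$ are in the tree. Its probability therefore converges to a limit $\pi_A$, by the convergence of the wired UST to its infinite-volume limit~\cite{BLPS}. Applying regime (H) to each $\cc_A$, of size $s_A$, we obtain \eqref{eq:main} with
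\[
a_\cc\,s^{\beta^2}\,\Psi_\cc(\beta)=\sum_{A\text{ good}}\pi_A\,\ee^{\ii\beta W_A}\,a_{\cc_A}\,s_A^{\beta^2}\,\Psi_{\cc_A}(\beta).
\]
The dyadic bound shows that this series converges locally uniformly in $\beta$.

It remains to check that $a_\cc>0$. Stop $n$ disjoint infinite paths from $\bm x$ when they first leave $Q$, and complete them to an oriented forest covering $Q\setminus P$. This is a good $A$ with $\mathcal P=Q$, and $\PP_D[\mathcal A=A]=\tau^Q(D)/\tau^P(D)$. Adding a pendant vertex to a graph does not change its number of spanning trees. Adding an edge between vertices at graph distance $d$ multiplies that number by at most $1+d$. Hence $\pi_A>0$, and the proof is complete. \qed

\medskip
Lemma~\ref{lem:tail} now shows that $\rho(\mathcal A)$ is tight conditionally on $E$. Given $\mathcal A$, the proof of Lemma~\ref{lem:fomin} shows that the $n$ summands of $W$ differ by at most a constant depending on $\mathcal A$. This justifies the statement on individual windings after Corollary~\ref{cor:main}.

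\section{Scaling limit of the branches: proof of Theorem~\ref{thm:curves}}\label{sec:curves}

By \eqref{eq:markov} and the tightness of $\rho(\mathcal A)$, it suffices to treat regime (H). We use the following form of the convergence of loop-erased random walk \cite[Theorem~3.9]{LSW}. Along any sequence of domains with $R_D\to\infty$, the image under $\phi_D$ of the reversed loop-erased walk from $0$ to $\partial D$ converges in law to radial $\SLE_2$ started from a uniform point.

\paragraph{A bounded density.}
Follow the $j$-th reversed branch until it first steps to a vertex with $|\phi_D|\le\eps$. Let $w_j$ be the edge used in that step, and let $\eta_j$ be the path before it. Put $D_0=D$ and $D_j=D_{j-1}\setminus\eta_j$. The trees containing all the $\eta_j$ correspond to the wired trees of $D_n$. So, conditionally on $E$, a given outcome has probability
\[
\frac1{n!}\,\frac{\tau^P(D_n)}{\tau^P(D)}\,\frac{\PP_{D_n}[E_{\bm w}]}{\PP_D[E]}.
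\]
Define a reference law $\mathbb Q$ by sampling $(\eta_j,w_j)$ successively from the reversed loop-erased walk from $0$ in $D_{j-1}$. This walk sees no hole, and is stopped by the same rule. Under $\mathbb Q$, the same outcome has probability
\[
\frac{\tau^\emptyset(D_n)}{\tau^\emptyset(D)}\prod_jH_{D_j}(w_j).
\]
By \eqref{eq:trees}, the two ratios of tree counts differ only through loops that meet both $B_s$ and $\bigcup_j\eta_j$. By Lemma~\ref{lem:loops}(a), their quotient is $1+o(1)$. Also $R_{D_n}\ge c\eps R$. Let $G$ be the event that every $\eta_j$ starts on $\partial D$. Applying Theorem~\ref{thm:main} in $D_n$ and in $D$, we find that the conditioned law has density
\begin{equation}\label{eq:density}
\mathbf 1_G\bigg(\frac1{n!\mathcal Z_n}\Big(\frac R{R_{D_n}}\Big)^{\xi}\,V(\bm\zeta_{\bm w})\prod_j\frac{H_{D_n}(w_j)}{H_{D_j}(w_j)}+o(1)\bigg)
\end{equation}
with respect to $\mathbb Q$. Here $\bm\zeta_{\bm w}$ is computed in $D_n$, and the error is uniform. The density is bounded, because the last ratios are at most one.

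\paragraph{Passing to the limit.}
Under $\mathbb Q$ and on $G$, the curves $\phi_D(\eta_j)$ converge to successive stopped radial $\SLE_2$ curves. Each of these starts according to harmonic measure in the complement of the earlier ones, restricted to $\partial\D$. Let $g_j$ be the normalised uniformising map of the complement of the first $j$ limit curves, let $\zeta_j$ be the starting points, and let $\mathsf t_j$ be the tips.

This convergence follows by induction on $j$. The earlier curves converge uniformly to disjoint simple slits, so their complements are uniformly locally connected. Hence $\phi_D\circ\phi_{D_{j-1}}^{-1}\to g_{j-1}^{-1}$ uniformly on $\overline\D$, by \cite[Corollary~2.4]{Pom}. We can then apply the theorem of~\cite{LSW} in $D_{j-1}$. The stopping rule is almost surely continuous, since $\SLE_2$ enters the disc $\{|z|<\eps\}$ as soon as it touches it.

The ratio $H_{D_n}(w_j)/H_{D_j}(w_j)$ is the probability that a walk from $0$ in $D_j$, conditioned to leave through $w_j$, avoids the later curves. By Lemma~\ref{lem:cond} it converges to the corresponding Brownian probability, which is $|(g_n\circ g_j^{-1})'(g_j(\mathsf t_j))|$. The other factors in \eqref{eq:density} converge by the uniform convergence of the maps. By bounded convergence, the conditioned curves converge in law.

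\paragraph{Identification.}
The point $\zeta_j$ has density $|g_{j-1}'(\zeta_j)|$ with respect to the uniform measure. So the limit law is obtained by sampling uniform points $\zeta_j$, running successive radial $\SLE_2$ curves from them, and weighting by
\begin{equation}\label{eq:limit}
\frac{g_n'(0)^\xi}{n!\mathcal Z_n}\,V\big(g_n(\mathsf t_1),\dots,g_n(\mathsf t_n)\big)\prod_j|g_{j-1}'(\zeta_j)|\,\big|(g_n\circ g_j^{-1})'(g_j(\mathsf t_j))\big|.
\end{equation}
Put $G_j=g_j\circ g_{j-1}^{-1}$. Let $z_i^j=g_j(\mathsf t_i)$ for $i\le j$, and $z_i^j=g_j(\zeta_i)$ for $i>j$. By the chain rule, \eqref{eq:limit} equals
\[
\frac{V(\bm\zeta)}{n!\mathcal Z_n}\prod_{j=1}^nY_j,\qquad
Y_j=G_j'(0)^\xi\,\frac{V(\bm z^j)}{V(\bm z^{j-1})}\prod_{i\ne j}\big|G_j'(z_i^{j-1})\big|.
\]
For a radial $\SLE_2$ with Loewner flow $(\tilde g_t)$ and driving function $\Theta$, and for boundary points $z_2,\dots,z_n$, It\^o's formula shows that
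\[
\ee^{\xi t}\,V\big(\ee^{\ii\Theta(t)},\tilde g_t(z_2),\dots,\tilde g_t(z_n)\big)\prod_{i\ge2}|\tilde g_t'(z_i)|
\]
is a local martingale. Weighting by it gives radial $\SLE_2(2,\dots,2)$; see the proof of \cite[Lemma~3.5]{BLLP}, or \cite[Lemma~2.3]{HPW}. It is bounded on bounded time intervals, and our curves are stopped at capacity at most $\log(1/\eps)$.

Given the earlier curves, $Y_j$ is this martingale for the $j$-th curve, normalised to start at one and evaluated at the stopping time. Thus $\bm\zeta$ has the COE density. Given $\bm\zeta$, the curves are the successive radial $\SLE_2(2,\dots,2)$ curves described before Theorem~\ref{thm:curves}. \qed

\end{document}
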